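\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ld}{\underline{\mathrm{dens}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ree}{Re}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1: #2.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

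\begin{document}
\title[Squarefree orders of elliptic curves]{Squarefree orders of elliptic curves without complex
multiplication under GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis for Dedekind zeta functions, we show that there are elliptic curves
$E/\Q$ without complex multiplication for which $|E(\F_p)|$ is squarefree for infinitely many primes
$p$. In fact these primes have positive upper density for every quadratic twist of a Serre curve, with
at most one exception. We also obtain the expected density of $k$-free orders for every curve without
complex multiplication and every $k\geq 4$. In an appendix we lower from eight to five the number of
prime factors in the approximation to Koblitz's conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
We begin with the objects which appear in the statements. Throughout, $E$ is an elliptic curve over
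$\Q$ without complex multiplication, $p$ and $\ell$ are primes, and $p$ is tacitly of good reduction
whenever $E$ is reduced modulo $p$. If $a_p$ is the trace of Frobenius, we set
\[
N_p^{\eps}:=p+1-\eps a_p\qquad(\eps=\pm1).
\]
Then $|E(\F_p)|=N_p^+$, and the twist $E^\chi$ of $E$ by a real primitive Dirichlet character $\chi$ has
$N_p^{\chi(p)}$ points over $\F_p$ when $\chi(p)\neq0$. The curve $E$ counts as one of its own twists.

Let $\Gamma\subset\GL_2(\Zh)$ be the image of the Galois representation on the torsion points of $E$, and
let $\mu$ be its Haar probability measure. By Serre~\cite{Serre72} the index of $\Gamma$ is finite and at
least $2$. When it is $2$ one calls $E$ a \emph{Serre curve}. The curve $y^2+y=x^3-x$ is an
example~\cite[5.5.6]{Serre72}, and so are almost all curves ordered by height~\cite{Jones}.

For an integer $k\geq2$, an element of $\Z$ or of $\Zh$ is \emph{$k$-free} if it is divisible by no
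$\ell^k$. For coprime integers $a$ and $q\geq1$ we define
\begin{align*}
S_k^\eps &:=\{g\in\Gamma\colon \det(1-\eps g)\text{ is $k$-free}\},\\
c_k      &:=\mu(S_k^+),\\
c_k(q,a) &:=\mu\{g\in S_k^+\cap S_k^-\colon \det g\equiv a \bmod q\}.
\end{align*}
Each of these measures is positive unless the corresponding set is empty, that is, unless there is a
congruence obstruction (see Lemma~\ref{lem:pos}). Finally, $\ld$ denotes the lower density of a set of
primes, relative to the set of all primes.
\smallskip

It is conjectured that $|E(\F_p)|$ is squarefree for a set of primes of density $c_2$;
see~\cite{ADHT}. Alina Cojocaru~\cite{CojocaruCM} proved the analogous statement for curves with complex
multiplication. For the curves considered here she obtained it in~\cite{CojocaruThesis} from three
hypotheses together: the generalized Riemann hypothesis, Artin's holomorphy conjecture and a pair
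correlation conjecture for Artin $L$-functions. The work of Ernst-Ulrich Gekeler~\cite{Gekeler} gives the
conjecture on average over $E$, and Akhtari, David, Hahn and Thompson~\cite{ADHT} proved that the upper
density is at most $c_2$. Lower bounds for a fixed curve are the difficult part. Chantal David and Jorge
Jim\'enez Urroz~\cite{DJU} pointed out that no curve over $\Q$ without complex multiplication was known
to have infinitely many squarefree orders, and to our knowledge none has been found since, even under the
Riemann hypothesis for Dedekind zeta functions (GRH in what follows). Under GRH alone, we show that such
curves exist and are plentiful. This comes from the following theorem.

\begin{theorem}\label{th:1.1}
Assume GRH. For all coprime $a$ and $q$,
\[
\ld\{p\equiv a\bmod q\colon N_p^+\text{ or }N_p^-\text{ is squarefree}\}
\geq\Big(1-2\log\frac32\Big)c_2(q,a).
\]
If $E$ is a Serre curve, then $c_2(q,a)>0$.
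\end{theorem}
Here $1-2\log\frac32=0.189\ldots$. By choosing the progression suitably we get information on individual
curves. Let us call a curve \emph{exceptional} if the primes modulo which its order is squarefree have
density zero.

\begin{corollary}\label{cor:1.2}
Assume GRH.
\begin{enumerate}[\upshape(i)]
\item Let $E_1$ and $E_2$ be distinct quadratic twists of a Serre curve. Then the primes $p$ for which
$|E_1(\F_p)|$ or $|E_2(\F_p)|$ is squarefree have positive lower density. In particular a Serre curve has
at most one exceptional quadratic twist.
\item If $c_2(1,1)>0$, then $E$ has at most $1/c_2(1,1)$ exceptional quadratic twists.
\item The curve $(1+i)y^2=x^3-16x+16$ over $\Q(i)$, which has no complex multiplication, has squarefree
order modulo a set of prime ideals of positive lower density.
\end{enumerate}
\end{corollary}
For instance, at least one of the two curves $y^2=x^3-16x\pm16$ has squarefree order modulo infinitely
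many primes, and the same is true of $y^2=x^3+Ax\pm B$ for almost all $(A,B)$. We do not obtain the
conjectured density $c_2$, and over $\Q$ we cannot exclude that a given twist is the exceptional one.

For higher powers no exception is needed, and a weaker hypothesis can be used. For
$\frac12\leq\theta<1$, let $Z(\theta)$ be the statement that no Dedekind zeta function vanishes in
$\Ree s>\theta$. Thus $Z(\frac12)$ is GRH.

\begin{theorem}\label{th:1.3}
Assume $Z(\theta)$ and let $\kappa:=1/(2-2\theta)$.
\begin{enumerate}[\upshape(i)]
\item If $k\geq\kappa+1$, then for all coprime $a$ and $q$
\[
\ld\{p\equiv a\bmod q\colon N_p^+\text{ or }N_p^-\text{ is $k$-free}\}
\geq\Big(1-2\log\frac32\Big)c_k(q,a).
\]
\item If $k\geq2\kappa+1$, then $\ld\{p\colon |E(\F_p)|\text{ is $k$-free}\}\geq(1-\log\frac32)c_k$.
\item If $k\geq3\kappa+1$, then the primes $p$ for which $|E(\F_p)|$ is $k$-free have density $c_k$.
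\end{enumerate}
\end{theorem}
Under GRH the three ranges are $k\geq2$, $k\geq3$ and $k\geq4$. In a recent preprint, which
extends~\cite{OpenAI} and~\cite{CuretonThorner}, Baiying Liu~\cite[Main theorem]{Liu} proves $Z(\theta)$
with $\theta=0.87488\ldots$, and hence $Z(\frac78)$. With that theorem as input, the three conclusions
hold unconditionally for $k\geq5$, $k\geq9$ and $k\geq13$.

The same estimates apply to Koblitz's conjecture on prime values of $|E(\F_p)|$. There the record under
GRH was eight prime factors, due to David and Jie Wu~\cite{DavidWu}. Theorem~\ref{th:A1} gives five.
\smallskip

As in Hooley's work on primitive roots~\cite{Hooley}, we sort the primes $\ell$ with
$\ell^2\mid N_p^\eps$, $p\leq x$, according to their size. Under GRH, the Chebotarev theorem shows that
those beyond a large constant and up to about $x^{1/6}$ occur rarely. Between $x^{1/6}$ and $x^{1/4}$ it
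controls only the weaker condition $\ell\mid N_p^\eps$, which costs a proportion $\log\frac32$ of the
primes for each sign. Beyond $x^{1/4}$ we can say nothing about one sign alone, but $p$ is determined by
the pair $(N_p^+,N_p^-)$, and few pairs of nearby integers both have such a large square factor. The
conclusion with a possible exception is of the kind found by Gupta and Murty~\cite{GuptaMurty} and
Heath-Brown~\cite{HeathBrown} for primitive roots.

The last two ranges only just meet, so two points need care. First, the known error terms under GRH for
$\ell\mid N_p^+$ and $\ell^2\mid N_p^+$ contain the factors $\ell^{3/2}$ and
$\ell^3$~\cite[Sec.~3]{DavidWu}, and we need $\ell$ and $\ell^2$. To get them we combine the passage to a
Borel subgroup, as in Murty, Murty and Saradha~\cite{MMS}, with a variant of the Littlewood norm of
Bella\"{\i}che~\cite{Bellaiche}, who used that norm under GRH and Artin's conjecture to improve, among
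other things, the upper bound in Koblitz's problem. Second, logarithmic factors matter. We therefore use
the integrated explicit formula together with Ingham's differencing, following Greni\'e and
Molteni~\cite{GM}.

\section{Facts}\label{sec:2}
Let $\Gamma(n)$ be the reduction of $\Gamma$ modulo $n$, that is, the group $\Gal(\Q(E[n])/\Q)$. We fix a
multiple $M_0$ of $6$ and of the conductor of $E$ such that $\Gamma$ is the full inverse image of
$\Gamma(M_0)$. Then
\begin{equation}\label{eq:prod}
\Gamma(Mn)=\Gamma(M)\times\GL_2(\Z/n\Z)\qquad\text{if $M_0\mid M$ and $(n,M)=1$.}
\end{equation}
The determinant maps $\Gamma$ onto $\Zh^\times$. A prime $p\nmid nM_0$ is unramified in $\Q(E[n])$, and
its Frobenius class in $\Gamma(n)$ satisfies
\[
\det(\Frob_p)\equiv p,\qquad \det(1-\eps\Frob_p)\equiv N_p^\eps \pmod n.
\]
Hasse's bound gives, for $p\leq x$ and $x\geq6$,
\begin{equation}\label{eq:hasse}
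\big|\sqrt{N_p^\eps}-\sqrt p\,\big|\leq1,\qquad |N_p^\eps-p-1|\leq2\sqrt x,\qquad 1\leq N_p^\eps\leq2x.
\end{equation}

Now let $L/\Q$ be a Galois extension with group $G$, unramified outside the divisors of an integer
$P\geq2$. Let $H$ be a subgroup of index $n$ and let $\chi$ be a character of $H$ of degree one. The Artin
$L$-function of $\Ind_H^G\chi$ is a Hecke $L$-function $L(s,\chi)$ of the field $L^H$. We write
\[
-\frac{L'}{L}(s,\chi)=\sum_{m\geq1}\Lambda_\chi(m)m^{-s},
\]
so that $|\Lambda_\chi(m)|\leq n\Lambda(m)$, and $\Lambda_\chi(p)=(\Ind_H^G\chi)(\Frob_p)\log p$ for
$p\nmid P$. Let $Q$ be the Artin conductor of $\Ind_H^G\chi$. By~\cite[Prop.~2.5]{MMS}, applied to each
irreducible constituent,
\begin{equation}\label{eq:cond}
\log Q\ll n\log(P|G|).
\end{equation}
Let $\delta_\chi$ be the mean value of $\Ind_H^G\chi$, which is $1$ for trivial $\chi$ and $0$ otherwise.
For $x\geq2$ one has
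\begin{equation}\label{eq:explicit}
\sum_{m\leq x}\Lambda_\chi(m)(x-m)
=\delta_\chi\frac{x^2}{2}-\sum_\rho\frac{x^{\rho+1}}{\rho(\rho+1)}
+O\Big(x\sum_\rho\frac1{|\rho(2-\rho)|}+nx\log x+\log Q\Big),
\end{equation}
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$ and the implied constant is absolute. This is
the identity which opens the proof of~\cite[Th.~4.1]{GM}, with its secondary terms bounded by means
of~\cite[(3.3), (3.4), Lemma~3.5]{GM}. It requires no hypothesis on the zeros.

Assume $Z(\theta)$. The Dedekind zeta function of $L^{\ker\chi}$ is a product of Hecke $L$-functions, one
of which is $L(s,\chi)$, and all of them are holomorphic away from $s=1$. The same holds for $\bar\chi$.
With the functional equation this gives $1-\theta\leq\Ree\rho\leq\theta$. There are
$O(\log Q+n\log(|t|+2))$ zeros with imaginary part in $[t-1,t+1]$, by~\cite[Lemma~5.4]{LO}, hence
$\sum_\rho|\rho|^{-2}\ll_\theta\log Q+n$. Since $|\rho+1|$ and $|2-\rho|$ are at least $|\rho|$, we deduce
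from~\eqref{eq:cond} and~\eqref{eq:explicit} that
\begin{equation}\label{eq:smooth}
\int_0^x\sum_{m\leq t}\Lambda_\chi(m)\dd t
=\delta_\chi\frac{x^2}{2}+O_\theta\big(nx^{1+\theta}\log(P|G|)\big)\qquad(x\geq2).
\end{equation}

In the rest of the paper implied constants may depend on $E$, $\theta$ and $k$. For a set $\mathcal S$ of
primes we put $\vartheta(\mathcal S;x):=\sum_{p\in\mathcal S,\,p\leq x}\log p$.

\section{Preliminary inequalities}\label{sec:3}
\subsection{Reduction to Hecke $L$-functions}
For a class function $f$ on a finite group $G$, let $\langle f\rangle$ be its mean value and let
\[
\|f\|:=\inf\Big\{\sum_i|b_i|\,[G:H_i]\colon f=\sum_ib_i\Ind_{H_i}^G\chi_i\Big\},
\]
where the $b_i$ are complex numbers and $\chi_i$ is a character of degree one of the subgroup $H_i$. Such
decompositions exist by Artin's induction theorem. Besides the triangle inequality we use three
properties.
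\begin{enumerate}[(a)]
\item On a direct product, $\|f_1\otimes f_2\|\leq\|f_1\|\,\|f_2\|$.
\item Inflation from a quotient group does not increase $\|f\|$.
\item If $z\in G$ is central, then $g\mapsto f(zg)$ has the same norm as $f$.
\end{enumerate}
The first two hold because induction commutes with exterior products and with inflation. For the third,
let $H'$ be generated by $H$ and $z$. Then $\Ind_H^G\chi$ is the sum of the $\Ind_{H'}^G\chi'$ over the
$[H':H]$ extensions $\chi'$ of $\chi$ to $H'$, and translation by $z$ multiplies each term by $\chi'(z)$.

\begin{lemma}\label{lem:cheb}
Assume $Z(\theta)$. Let $L$, $G$ and $P$ be as in Section~\ref{sec:2}, and let $f\geq0$ be a class
function on $G$. For $x\geq4$ and $0<\eta\leq\frac12$,
\[
\sum_{p\leq x,\ p\nmid P}f(\Frob_p)\log p
=\langle f\rangle x+O\big(\eta\langle f\rangle x+\eta^{-1}\|f\|\,x^\theta\log(P|G|)\big).
\]
\end{lemma}
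\begin{proof}
Denote the left-hand side by $T_f(x)$, for an arbitrary class function $f$. If $f=\Ind_H^G\chi$, then
$T_f(t)$ differs from $\sum_{m\leq t}\Lambda_\chi(m)$ by $O(n(\sqrt t+\log P))$. Hence~\eqref{eq:smooth}
and linearity give, for every $f$,
\begin{equation}\label{eq:intT}
\int_0^xT_f(t)\dd t=\langle f\rangle\frac{x^2}{2}+O\big(\|f\|\,x^{1+\theta}\log(P|G|)\big)\qquad(x\geq2).
\end{equation}
When $f\geq0$ the function $T_f$ is monotone, so that
\[
\frac1{\eta x}\int_{(1-\eta)x}^xT_f(t)\dd t\leq T_f(x)\leq\frac1{\eta x}\int_x^{(1+\eta)x}T_f(t)\dd t.
\]
It remains to evaluate both integrals by~\eqref{eq:intT}.
\end{proof}

\subsection{Bounds for small divisors}
For squarefree $d$ let
\[
h(d):=\prod_{\ell\mid d}\frac{\ell^2-2}{(\ell-1)(\ell^2-1)}.
\]
In particular $0<h(\ell)<1$ and $h(\ell)=\ell^{-1}+O(\ell^{-2})$.

\begin{lemma}\label{lem:norm}
Let $\ell$ be a prime and $\eps=\pm1$.
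\begin{enumerate}[\upshape(i)]
\item The characteristic function of $\{g\in\GL_2(\Z/\ell\Z)\colon\det(1-\eps g)=0\}$ has mean value
$h(\ell)$ and norm at most $2\ell+1$.
\item There is a class function $f\geq0$ on $\GL_2(\Z/\ell^2\Z)$ such that $f(g)\geq1$ whenever
$\det(1-\eps g)=0$, with $\langle f\rangle\ll\ell^{-2}$ and $\|f\|\leq\ell^2+\ell+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By property~(c) we may take $\eps=1$. Let $n\in\{\ell,\ell^2\}$ and $G:=\GL_2(\Z/n\Z)$. This group
permutes transitively the $n+n/\ell$ cyclic subgroups of order $n$ of $(\Z/n\Z)^2$, and the stabilizer of
one of them is the group $B$ of upper triangular matrices. A character $\chi$ of $(\Z/n\Z)^\times$ gives
a character of $B$ through the upper left entry. The value $(\Ind_B^G\chi)(g)$ is then the sum of
$\chi(\lambda)$ over the cyclic subgroups of order $n$ which are stable under $g$, where $\lambda$ is the
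scalar by which $g$ acts on the subgroup. Therefore
\[
F_n:=\frac1{\varphi(n)}\sum_{\chi\bmod n}\Ind_B^G\chi
\]
counts the cyclic subgroups of order $n$ which are fixed pointwise, and
\[
\langle F_n\rangle=\frac1{\varphi(n)},\qquad\|F_n\|\leq n+\frac n\ell.
\]
Let $\one_e$ be the characteristic function of the identity of $\GL_2(\Z/\ell\Z)$. It is the regular
character divided by the order $\ell(\ell-1)(\ell^2-1)$ of the group, hence $\|\one_e\|\leq1$.

The value $F_\ell(g)$ is $0$, $1$ or $\ell+1$ according as $\ker(1-g)$ has dimension $0$, $1$ or $2$. So
the function in~(i) is $F_\ell-\ell\one_e$. Its norm is at most $2\ell+1$ and its mean value is
$\frac1{\ell-1}-\frac1{(\ell-1)(\ell^2-1)}=h(\ell)$.

For~(ii), suppose that $\det(1-g)\equiv0\bmod\ell^2$. The Smith normal form of $1-g$ shows that either
$g\equiv1\bmod\ell$, or $g$ fixes a vector of order $\ell^2$. We can thus take for $f$ the sum of
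$F_{\ell^2}$ and the inflation of $\one_e$.
\end{proof}

If $M$ is a multiple of $M_0$ and $C\subseteq\Gamma(M)$ is stable under conjugation, we write $\PP_C$ for
the set of primes $p\nmid M$ with $\Frob_p\subseteq C$, and $\mu(C):=|C|/|\Gamma(M)|$.

\begin{lemma}\label{lem:level}
Assume $Z(\theta)$. Let $x\geq4$, $0<\eta\leq\frac12$ and $\eps=\pm1$. For $d$ squarefree and coprime
to $M$,
\begin{equation}\label{eq:level}
\vartheta(\{p\in\PP_C\colon d\mid N_p^\eps\};x)
=\mu(C)h(d)x+O_M\big(\eta h(d)x+\eta^{-1}3^{\omega(d)}d\,x^\theta\log2d\big).
\end{equation}
For $\ell\nmid M_0$,
\begin{equation}\label{eq:square}
\vartheta(\{p\colon\ell^2\mid N_p^\eps\};x)\ll\frac{x}{\ell^2}+\ell^2x^\theta\log\ell.
\end{equation}
\end{lemma}
\begin{proof}
For~\eqref{eq:level} we use Lemma~\ref{lem:cheb} with $L=\Q(E[Md])$ and $P=Md$, so that
$|G|\leq(Md)^4$. By~\eqref{eq:prod}, the relevant characteristic function is the exterior product of that
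of $C$ and of the functions in Lemma~\ref{lem:norm}(i) for $\ell\mid d$. Its mean value is $\mu(C)h(d)$
and its norm is $O_M(3^{\omega(d)}d)$. The primes $p\mid d$ contribute at most $\log d$.

For~\eqref{eq:square} we take $L=\Q(E[\ell^2])$, $P=M_0\ell$, $\eta=\frac12$ and the function in
Lemma~\ref{lem:norm}(ii). The primes $p\mid P$ contribute $O(\log\ell)$.
\end{proof}

\subsection{Bounds for large divisors}
The two lemmas of this subsection are unconditional. In both we use the estimate
$\sum_{\ell>y}\ell^{-k}\ll1/(y^{k-1}\log y)$, valid for $y\geq2$.

\begin{lemma}\label{lem:single}
Let $k\geq2$, $y\geq2$ and $x\geq6$. The number of $p\leq x$ such that $\ell^k\mid N_p^+$ for some
$\ell>y$ is
\[
\ll\frac{x^{3/2}}{y^{k-1}\log y\,\log x}.
\]
\end{lemma}
\begin{proof}
There are at most $\sum_{\ell>y}2x/\ell^k$ possible values for $N_p^+$. By~\eqref{eq:hasse}, each of them
confines $p$ to an interval of length $4\sqrt x$, which contains $O(\sqrt x/\log x)$ primes by the
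Brun--Titchmarsh inequality.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $k\geq2$, let $x$ be large and let $y:=x^{1/(4k-4)}/\log\log x$. The number of $p\leq x$ such that
each of $N_p^+$ and $N_p^-$ is divisible by the $k$-th power of some prime larger than $y$ is
\begin{equation}\label{eq:pair}
\ll\frac{x(\log\log x)^{2k-2}}{\log^2x}.
\end{equation}
\end{lemma}
\begin{proof}
The prime $p$ is recovered from $N_p^++N_p^-=2p+2$. By~\eqref{eq:hasse} and by symmetry, it is therefore
enough to count the quadruples $(m,\ell,m',\ell')$, with $m,m'\geq1$ and $\ell,\ell'$ prime, such that
\begin{equation}\label{eq:quad}
y<\ell'\leq\ell,\qquad m\ell^k\leq2x,\qquad m'\ell'^k\leq2x,\qquad
\big|\sqrt{m\ell^k}-\sqrt{m'\ell'^k}\,\big|\leq2.
\end{equation}
These conditions imply $m\ell^k-m'\ell'^k=O(\sqrt x)$. For fixed $\ell$ and $\ell'$, choosing first $m$
and then $m'$, we see that the number of solutions is
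\begin{equation}\label{eq:fixed}
\ll\frac{x}{\ell^k}\Big(\frac{\sqrt x}{\ell'^k}+1\Big)=\frac{x^{3/2}}{(\ell\ell')^k}+\frac{x}{\ell^k}.
\end{equation}
The first term, summed over all $\ell,\ell'>y$, gives $O(x^{3/2}y^{2-2k}\log^{-2}y)$, which has the
size~\eqref{eq:pair}. If $k\geq3$, the second term gives $x\sum_{\ell>y}\pi(\ell)\ell^{-k}\ll x/y$, and
the proof is complete.

Suppose that $k=2$, and let $Y:=x^{1/4}\log^2x$. In the range $\ell\leq Y$, Mertens' theorem shows that
the second term in~\eqref{eq:fixed} contributes
\[
\ll x\sum_{y<\ell\leq Y}\frac{\pi(\ell)}{\ell^2}
\ll\frac{x}{\log x}\sum_{y<\ell\leq Y}\frac1\ell
\ll\frac{x\log\log x}{\log^2x}.
\]
In the range $\ell=\ell'>Y$ it contributes $O(x/Y)$.

We are left with $\ell>Y$ and $\ell'\neq\ell$, and here we fix $m$ and $m'$ first. Suppose that
$U<\ell\leq2U$ and $V<\ell'\leq2V$. The last condition in~\eqref{eq:quad} gives
\[
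\Big|\frac{\ell}{\ell'}-\sqrt{\frac{m'}{m}}\,\Big|\leq\frac{2}{V\sqrt m}.
\]
Since $\ell$ and $\ell'$ are distinct primes, different pairs give different fractions, and these are at
least $1/(4V^2)$ apart. So there are at most $1+16V/\sqrt m$ pairs $(\ell,\ell')$. Summing over
$m\leq2x/U^2$ and $m'\leq2x/V^2$ we get
\[
\ll\frac{x^2}{(UV)^2}+\frac{x^{3/2}}{UV}.
\]
We sum this over $U=2^iY$ and $V=2^jy$ with $i,j\geq0$. As $yY=\sqrt x\log^2x/\log\log x$, the total is
$O(x\log\log x/\log^2x)$.
\end{proof}

\subsection{Positivity of the densities}
\begin{lemma}\label{lem:pos}
Each of $c_k$ and $c_k(q,a)$ is positive if the set which defines it is not empty. If $E$ is a Serre
curve, then $c_k(q,a)>0$ for all $k\geq2$ and all coprime $a$ and $q$.
\end{lemma}
\begin{proof}
By~\eqref{eq:prod}, $\Gamma$ is the product of its projection to $\prod_{\ell\mid qM_0}\GL_2(\Z_\ell)$
and of the groups $\GL_2(\Z_\ell)$ with $\ell\nmid qM_0$. Each of our sets is a product of open subsets of
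these factors, and the subset of $\GL_2(\Z_\ell)$ has measure $1-O(\ell^{-2})$ by
Lemma~\ref{lem:norm}(ii). This proves the first claim.

Let $\Delta$ be the discriminant of $E$, let $\chi_\Delta$ be the character of $\Zh^\times$ attached to
$\Q(\sqrt\Delta)$, and let $\sgn$ be the sign character of $\GL_2(\Z/2\Z)\simeq\mathfrak S_3$. For a Serre
curve one has
\[
\Gamma=\{g\in\GL_2(\Zh)\colon\sgn(g\bmod2)=\chi_\Delta(\det g)\},
\]
because the right-hand side has index $2$ and always contains $\Gamma$~\cite[Prop.~22]{Serre72}. Lift $a$
to $v\in\Zh^\times$. Choose $\tau\in\Zh$ such that $\tau\not\equiv\pm(1+v)\bmod\ell^2$ for every odd
$\ell$, and such that
\[
\tau\equiv1\bmod2\quad\text{if }\chi_\Delta(v)=1,\qquad
\tau\equiv v+3\bmod4\quad\text{if }\chi_\Delta(v)=-1.
\]
The matrix $g:=\big(\begin{smallmatrix}0&-v\\1&\tau\end{smallmatrix}\big)$ has determinant $v$. Its order
modulo $2$ is $3$ in the first case and $2$ in the second, so $g\in\Gamma$. The numbers
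$\det(1\mp g)=1+v\mp\tau$ are odd in the first case and congruent to $2$ modulo $4$ in the second, and
they are not divisible by $\ell^2$ for odd $\ell$. Hence $g\in S_k^+\cap S_k^-$.
\end{proof}

\section{A parametric result}\label{sec:4}
For $\frac13\leq u\leq\frac12$ we set
\[
y_u:=\frac{x^{u(1-\theta)}}{\log\log x}=\frac{x^{u/(2\kappa)}}{\log\log x}.
\]

\begin{theorem}\label{th:4.1}
Assume $Z(\theta)$. Fix $k\geq2$, $u\in[\frac13,\frac12]$, coprime integers $a$ and $q$, and a non-empty
set $J\subseteq\{\pm1\}$. Let
\[
c:=\mu\Big\{g\in\bigcap_{\eps\in J}S_k^\eps\colon\det g\equiv a\bmod q\Big\}.
\]
As $x\to\infty$, there are at least
\[
\big((1-|J|\log3u)\,c-o(1)\big)\,\pi(x)
\]
primes $p\leq x$ such that $p\equiv a\bmod q$ and $\ell^k\nmid N_p^\eps$ for all $\eps\in J$ and all
$\ell\leq y_u$.
\end{theorem}
\begin{proof}
Fix $z$ larger than every prime factor of $qM_0$, and let $M:=qM_0\prod_{\ell\leq z}\ell^k$. The prime
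factors of $M$ are exactly the primes up to $z$. We give each prime $p\leq x$ the weight $\log p$.

\step{1}{the primes $\ell\leq z$}
Let $C$ be the set of $g\in\Gamma(M)$ such that $\det g\equiv a\bmod q$ and
$\ell^k\nmid\det(1-\eps g)$ for all $\ell\leq z$ and $\eps\in J$. Then $\mu(C)\geq c$. The primes of
$\PP_C$ lie in the required progression and satisfy the required conditions for $\ell\leq z$. By the
Chebotarev theorem their total weight is $(\mu(C)+o(1))x$.

\step{2}{the primes $z<\ell\leq y_{1/3}$}
We remove the $p$ for which $\ell^2\mid N_p^\eps$ for some $\ell$ in this range and some $\eps\in J$.
By~\eqref{eq:square} their weight is
\[
\ll\sum_{z<\ell\leq y_{1/3}}\Big(\frac x{\ell^2}+\ell^2x^\theta\log\ell\Big)
\ll\frac xz+x^\theta y_{1/3}^3=\frac xz+\frac{x}{(\log\log x)^3},
\]
with a constant which does not depend on $z$.

\step{3}{the primes $y_{1/3}<\ell\leq y_u$}
We remove the $p\in\PP_C$ for which $\ell\mid N_p^\eps$ for some $\ell$ in this range and some
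$\eps\in J$. By the estimates of Mertens and Chebyshev,
\[
\sum_{y_{1/3}<\ell\leq y_u}h(\ell)=\log3u+o(1),\qquad
x^\theta\sum_{\ell\leq y_u}\ell\log2\ell\ll x^\theta y_{1/2}^2=\frac{x}{(\log\log x)^2}.
\]
So~\eqref{eq:level} with $\eta=1/\log\log x$ shows that the weight removed is at most
$(|J|\mu(C)\log3u+o(1))x$.

\step{4}{conclusion}
The remaining primes of $\PP_C$ have all the required properties, and their weight is at least
\[
\big((1-|J|\log3u)\mu(C)-O(1/z)-o(1)\big)x.
\]
We may replace $\mu(C)$ by $c$, because $1-|J|\log3u\geq1-2\log\frac32>0$. Each weight is at most
$\log x$ and $z$ is arbitrarily large, so the theorem follows.
\end{proof}

\section{Proof of Theorems~\ref{th:1.1} and~\ref{th:1.3}}\label{sec:5}
The inequality in Theorem~\ref{th:1.1} is the case $\theta=\frac12$, $k=2$ of Theorem~\ref{th:1.3}(i),
and its last assertion is contained in Lemma~\ref{lem:pos}. So we only have to prove
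Theorem~\ref{th:1.3}.

\subsection{Two signs}
Let $k\geq\kappa+1$. We apply Theorem~\ref{th:4.1} with $J=\{\pm1\}$ and $u=\frac12$, so that
$c=c_k(q,a)$. Let $p$ be one of the primes which it provides. If neither $N_p^+$ nor $N_p^-$ is $k$-free,
then each of them is divisible by the $k$-th power of a prime larger than
\[
y_{1/2}=\frac{x^{1/(4\kappa)}}{\log\log x}\geq\frac{x^{1/(4k-4)}}{\log\log x}.
\]
By Lemma~\ref{lem:pair} this happens for $o(\pi(x))$ primes $p\leq x$, which proves~(i).

\subsection{One sign}
We apply Theorem~\ref{th:4.1} with $J=\{1\}$ and $q=1$, so that $c=c_k$. We take $u=\frac12$ for~(ii) and
$u=\frac13$ for~(iii). In both cases the hypothesis on $k$ says that $u(k-1)\geq\kappa$, hence
\[
y_u^{k-1}\geq\frac{\sqrt x}{(\log\log x)^{k-1}}.
\]
By Lemma~\ref{lem:single}, the number of $p\leq x$ with $\ell^k\mid N_p^+$ for some $\ell>y_u$ is then
\[
\ll\frac{x(\log\log x)^{k-1}}{\log^2x}=o(\pi(x)).
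\]
Thus $N_p^+$ is $k$-free for a set of primes of lower density at least $(1-\log3u)c_k$. This is~(ii), and
the lower bound in~(iii).

For the upper bound in~(iii) we argue as in~\cite{ADHT}. By the Chebotarev theorem, for every $z$ the
upper density is at most the measure of the set of $g\in\Gamma$ such that $\ell^k\nmid\det(1-g)$ for all
$\ell\leq z$. This measure tends to $c_k$ as $z\to\infty$.\qed

\section{Proof of Corollary~\ref{cor:1.2}}\label{sec:6}
Let $\chi_1\neq\chi_2$ be real primitive characters and let $q$ be a common multiple of their conductors.
If $\chi_1\chi_2(a)=-1$ and $p\equiv a\bmod q$, then the orders of $E^{\chi_1}$ and $E^{\chi_2}$ modulo
$p$ are $N_p^+$ and $N_p^-$, in some order. By Theorem~\ref{th:1.1}, one of the two is squarefree for a
set of primes of positive lower density as soon as $c_2(q,a)>0$ for one such $a$. For a Serre curve this
is always the case, which proves~(i).

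Now suppose that $E^{\chi_1},\dots,E^{\chi_m}$ are distinct exceptional twists, and regard the $\chi_i$
as characters of $\Zh^\times$. The same argument shows that $\chi_i(\det g)=\chi_j(\det g)$ for almost
every $g\in S_2^+\cap S_2^-$ and all $i$, $j$. The characters $\chi_i\circ\det$ of $\Gamma$ are distinct,
because the determinant is onto. By orthogonality,
\[
m^2c_2(1,1)\leq\int_\Gamma\Big|\sum_{i=1}^m\chi_i(\det g)\Big|^2\dd\mu(g)=m,
\]
and this is~(ii).

For~(iii) let $E$ be the curve $y^2=x^3-16x+16$, which is isomorphic over $\Q$ to the Serre curve
$y^2+y=x^3-x$. The curve in the statement is its twist by $1+i$. A prime $p\equiv5\bmod8$ splits in
$\Q(i)$ as $\p\bar\p$, and the quadratic residue symbols satisfy
\[
\Big(\frac{1+i}{\p}\Big)\Big(\frac{1+i}{\bar\p}\Big)
=\Big(\frac{1+i}{\p}\Big)\Big(\frac{1-i}{\p}\Big)=\Big(\frac2p\Big)=-1.
\]
So the orders of the twist modulo $\p$ and $\bar\p$ are $N_p^+$ and $N_p^-$, in some order. We conclude
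by Theorem~\ref{th:1.1} with $q=8$ and $a=5$.\qed

\appendix
\section{Almost prime orders}
Fix an integer $t\geq1$ and let $M:=t^2M_0$. Let $C$ be the set of $g\in\Gamma(M)$ such that
$\det(1-g)\in t(\Z/M\Z)^\times$. A prime $p\nmid M$ belongs to $\PP_C$ exactly when $N_p^+/t$ is an
integer coprime to $M$. Koblitz's conjecture~\cite{Koblitz}, in the form given to it by
Zywina~\cite{Zywina}, states that the number of $p\leq x$ for which $|E(\F_p)|/t$ is a prime is
asymptotic to $C_{E,t}\,x/\log^2x$, where
\[
C_{E,t}:=\mu(C)\prod_{\ell\mid M}\Big(1-\frac1\ell\Big)^{-1}\prod_{\ell\nmid M}\frac{1-h(\ell)}{1-1/\ell}.
\]
Under GRH, lower bounds of this order for values with at most $r$ prime factors were proved by Miri and
Murty~\cite{MiriMurty} with $r=16$, by Steuding and Weng~\cite{SteudingWeng} with $r=9$, and by David and
Wu~\cite{DavidWu} with $r=8$. Under $Z(\frac78)$, \cite[Th.~1.1]{DavidWu} gives $r=32$.

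\begin{theorem}\label{th:A1}
Let $(\theta,r)$ be $(\frac12,5)$ or $(\frac78,20)$, and assume $Z(\theta)$. For all large $x$ there are
at least $C_{E,t}\,x/\log^2x$ primes $p\leq x$ such that $|E(\F_p)|/t$ is an integer with at most $r$
prime factors, counted with multiplicity.
\end{theorem}
By~\cite{Liu}, the hypothesis is satisfied in the case $r=20$. The proof uses Richert's logarithmic
weights~\cite{Richert}, which we enlarge in the range where repeated factors cannot be excluded.
\begin{proof}
We may assume $C_{E,t}>0$, and we let implied constants depend on $t$. Put
\[
b:=\frac2{1-\theta}+0.001,\qquad B:=\frac9{10}(r+1)-b.
\]
Thus $(b,B)$ is $(4.001,1.399)$ or $(16.001,2.899)$. Fix $\xi$ with $1/b<\xi<(1-\theta)/2$, and let
$\delta:=(1-\theta)/2-\xi$, $D:=x^\xi$ and $z:=D^{1/4}$. For large $x$ we have $2x\leq D^b$.

\step{1}{the sieve}
Let $\A$ be the sequence of the integers $n_p:=N_p^+/t$ for $p\in\PP_C$, $p\leq x$, with weights $\log p$.
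Let $\A_d$ be the subsequence of the multiples of $d$, and let $S(\A_d,w)$ be the total weight of its
terms with no prime factor below $w$. For squarefree $d$ coprime to $M$, write the total weight of $\A_d$
as $h(d)X+R_d$, where $X:=\mu(C)x$. By~\eqref{eq:level} with $\eta=x^{-\delta}$,
\begin{equation}\label{eq:rem}
\sum_{d\leq D}|R_d|\ll x^{1-\delta+o(1)}.
\end{equation}
Let $V(w):=\prod_{\ell<w,\,\ell\nmid M}(1-h(\ell))$. By Mertens' theorem,
$\mu(C)V(w)\sim e^{-\gamma}C_{E,t}/\log w$. The linear sieve~\cite[Th.~11.13 and Sec.~12.1]{FI} gives
\begin{align*}
S(\A,D^{1/4})&\geq XV(D^{1/4})\big(\tfrac12e^\gamma\log3-o(1)\big)-\sum_{d\leq D}|R_d|,\\
S(\A_\ell,(D/\ell)^{1/3})&\leq h(\ell)XV((D/\ell)^{1/3})\big(\tfrac23e^\gamma+o(1)\big)
 +\sum_{d\leq D/\ell,\ \ell\nmid d}|R_{\ell d}|,
\end{align*}
the second bound being uniform for $z\leq\ell\leq D^{9/10}$. In this range $(D/\ell)^{1/3}\leq z$, so it
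is also a bound for $S(\A_\ell,z)$.

\step{2}{the weights}
Write $u_\ell:=\log\ell/\log D$ and define
\[
m(u):=\begin{cases}1&\text{if }u\leq\frac23,\\ 1+\frac{b}{2u}&\text{if }u>\frac23,\end{cases}
\qquad
\lambda(u):=\frac{m(u)}{B}\max\Big(0,\frac9{10}-u\Big).
\]
We consider
\[
W:=S(\A,z)-\sum_{z\leq\ell\leq D^{9/10}}\lambda(u_\ell)S(\A_\ell,z)
=\sideset{}{'}\sum_p\Big(1-\sum_{\ell\mid n_p}\lambda(u_\ell)\Big)\log p,
\]
where the dash restricts the sum to the terms of $\A$ with no prime factor below $z$. The function
$\lambda$ is bounded, and an integer up to $D$ has at most four prime factors $\ell\geq z$, so
that~\eqref{eq:rem} covers all the remainders. Step~1 and partial summation then give
\[
W\geq\frac{2C_{E,t}\,x}{\log D}\big(\log3-I-o(1)\big),\qquad
I:=\int_{1/4}^{9/10}\frac{\lambda(u)}{u(1-u)}\dd u.
\]
By partial fractions,
\[
BI=\frac9{10}\log\frac{18}5-\frac1{10}\log\frac{15}2+\frac b2\Big(\frac7{20}-\frac1{10}\log\frac92\Big)
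<0.9514+0.0998\,b.
\]
In both cases this yields $I<0.966$. Since $\log3>1.098$ and $2/\xi>8$, for large $x$ we get
\begin{equation}\label{eq:W}
W\geq1.05\,C_{E,t}\frac{x}{\log x}.
\end{equation}

\step{3}{repeated factors}
We discard the $p$ for which some $\ell\geq z$ divides $n_p$ with multiplicity $j>m(u_\ell)$. Those
with $\ell\leq D^{2/3}$ have weight $O(x/z+D^2x^\theta)$, by~\eqref{eq:square}. If $\ell>D^{2/3}$, then
$2\leq j\leq3b/2$ and $\ell^{j-1}>D^{b/2}$. Lemma~\ref{lem:single}, applied with $k=j$ and
$y=D^{b/(2j-2)}$ for each such $j$, bounds the weight of these primes by $O(x^{3/2}D^{-b/2})$. Both bounds
are smaller than $x$ by a positive power of $x$, so the discarded primes are negligible in~\eqref{eq:W}.

\step{4}{conclusion}
Each term of $W$ is at most $\log x$. Hence at least $C_{E,t}\,x/\log^2x$ of the remaining primes give a
positive term. Let $p$ be one of them, and let $\Omega(n_p)$ be the number of prime factors of $n_p$ with
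multiplicity. Since $n_p\leq D^b$,
\[
\frac9{10}\Omega(n_p)-b\leq\sum_{\ell^j\|n_p}j\Big(\frac9{10}-u_\ell\Big)
\leq B\sum_{\ell\mid n_p}\lambda(u_\ell)<B=\frac9{10}(r+1)-b.
\]
Therefore $\Omega(n_p)\leq r$.
\end{proof}

\end{document}
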